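# Lattices displayed by Chip Firing Games: a criterion and an exponential gap between directed and undirected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some upper locally distributive (ULD) lattices are not generated by any Chip Firing Game (CFG), but all of them can be observed in a CFG once auxiliary vertices are hidden. We ask how large such a game must be. For directed graphs we give a complete answer: up to a polynomial, the least size is the nondeterministic circuit size of the relation $\bigwedge Y\le m$ among meet-irreducibles. The Abelian Sandpile model and the CFGs on Eulerian or acyclic graphs are exponentially weaker. We give lattices of height $h$ that a directed game displays with $h^{O(1)}$ edges and chips, but that require $2^{h^{1/10}}$ vertices in each of these models, however many parallel edges and chips are allowed. The proof extends the method of approximations from monotone circuits to least fixed points of monotone nonexpansive systems, with no bound on the running time.

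***Keywords.*** Abelian Sandpile model, Chip Firing Game, ULD lattice, antimatroid, Eulerian graph, monotone circuit, sunflower

## 1 Introduction

A Chip Firing Game [3, 4] is played on a directed multigraph with a pile of chips at each vertex. A vertex holding at least as many chips as its out-degree may *fire*, sending one chip along each outgoing edge. If the game stops, its configurations, ordered by reachability, form a ULD lattice [14].

Which lattices arise has been the central question about this order. Magnien, Phan and Vuillon [16] showed that some ULD lattices do not arise. They also showed that every game generates the same lattice as a *simple* game, in which no vertex fires twice. Magnien [15] separated the games on undirected graphs, called the Abelian Sandpile model (ASM), from general games. Pham and Phan [18] gave linear programming criteria for the classes generated on acyclic, undirected and directed graphs. With $D$ the class of distributive lattices, they obtained

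$$D\subsetneq \mathrm{L(ACFG)}\subsetneq \mathrm{L(ASM)}\subsetneq \mathrm{L(CFG)}\subsetneq \mathrm{ULD},$$

and asked where the class $\mathrm{L(ECFG)}$ of the Eulerian graphs lies.

In these results every firing is recorded in the lattice, so a rule that one threshold cannot express is out of reach. We allow a game to have *hidden* vertices, and say that it *displays* a lattice if the lattice describes the behaviour of its visible vertices. Every ULD lattice can be displayed, even by a simple ASM. The question of what chip firing can express then becomes a question of size, and we obtain two results.

- **Directed graphs (Theorem 2).** A lattice is displayed by a game of polynomial size if and only if the relation $\bigwedge Y\le m$ between its meet-irreducibles has nondeterministic circuits of polynomial size. The firing rule is monotone, but this costs nothing.
- **Undirected, Eulerian and acyclic graphs (Theorem 4 and Corollary 2).** Some lattices displayed by small directed games need exponentially many vertices in each of these models, and also in simple games. The bound is unconditional and holds for arbitrary edge multiplicities.

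Thus, although $\mathrm{L(ECFG)}=\mathrm{L(CFG)}$ (Proposition 2), Eulerian games are exponentially weaker than general games. The second result follows from a lower bound for monotone computation with feedback (Theorem 3), which does not refer to chips.

Several earlier ideas are used. Goles and Margenstern [10] built logic gates from undirected games. Holroyd, Levine and Winkler [12] expressed abelian processors by sums of floors. Halting of directed games is NP-complete by Farrell and Levine [9], and remains so on simple digraphs by Best, Devillers, Jančar and Ošťádal [2]. Encoding a truth assignment by residues goes back to Stockmeyer and Meyer [22], and Eisenbrand and Rothvoß [7] proved related systems of inequalities hard. In such reductions the network is built from the instance. Here one fixed network must respond correctly to every set of chips supplied to it.

Our lower bound starts from the approximation method of Razborov [20] and Alon and Boppana [1], in the form that Pudlák [19] gave it for real-valued gates; see also Haken and Cook [11]. That method pays for each gate of an acyclic circuit. It cannot be applied by unrolling a game, because with parallel edges the length of a game is not bounded in terms of its number of vertices. The new step is Lemma 9, which shows that only a few rounds of the computation have to be paid for. It is akin to the lemma of Björner and Lovász that a period may be deleted from a firing sequence [3, Lemma 4.3].

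Section 2 collects definitions and known results. Section 3 gives the criterion for directed graphs. Section 4 proves the lower bound for monotone systems, and Section 5 applies it to games. We end with the questions that remain open.

## 2 Preliminary definitions and previous results

### 2.1 *Notations and definitions*

We write $\mathbb N=\{0,1,2,\dots\}$. Let $L$ be a finite ULD lattice with at least two elements, and let $M$ be its set of meet-irreducibles. For $a\in L$ put $M_a=\{m\in M: a\le m\}$, and let

$$\mathcal F(L)=\{M\setminus M_a: a\in L\}.$$

For $m\in M$ and $X\subseteq M$ define

$$f_m(X)=\begin{cases}0&\text{if }\bigwedge(M\setminus X)\le m,\\ 1&\text{otherwise.}\end{cases}$$

The inclusion $M\setminus M_a\subseteq X$ is equivalent to $a\le\bigwedge(M\setminus X)$. Hence $\{m:f_m(X)=1\}$ is the largest member of $\mathcal F(L)$ contained in $X$. In particular, each $f_m$ is nondecreasing.

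Support graphs are finite directed multigraphs without loops. We write $E(w,v)$ for the number of edges from $w$ to $v$, and $\deg^+(v)$ for the out-degree. A *sink* has out-degree $0$ and never fires. The initial configuration is $c_0$. The *shot vector* of an execution counts the firings of each vertex. All games considered reach a fixed point, which is automatic when every vertex has a path to a sink [3]. A game on an undirected or Eulerian graph is obtained by choosing one vertex as the sink and deleting its outgoing edges.

Let some vertices be declared *visible* and the others *hidden*. The *trace* of an execution is the set of visible vertices fired in it at least once. The game *displays* $L$ if its visible vertices can be identified with $M$ so that the traces are exactly the members of $\mathcal F(L)$. A simple game that generates $L$ displays $L$, with all its fired vertices visible [18, Lemma 4].

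For a set $X$ of visible vertices, the *$X$-game* is the game in which the visible vertices outside $X$ are forbidden to fire. For $u\in\mathbb N^{V(G)}$ put

$$T_v(X,u)=\left\lfloor\frac{c_0(v)+\sum_w E(w,v)\,u(w)}{\deg^+(v)}\right\rfloor \tag{1}$$

if $v$ is neither a sink nor forbidden, and $T_v(X,u)=0$ otherwise. A *solution* is a vector $u$ with $u\ge T(X,u)$.

A *nondeterministic circuit* is a Boolean circuit with additional guessed bits. It accepts an input if some guess makes it output $1$. Its size counts all inputs, guessed bits and gates. Let $s(L)$ be the least $s$ such that, for every $m\in M$, the family $\{Y\subseteq M:\bigwedge Y\le m\}$ is accepted by a nondeterministic circuit of size at most $s$.

### 2.2 *Previous results*

An *antimatroid* is a family of subsets of a finite ground set that contains the empty set and the ground set, is closed under unions, and in which every member can be listed so that all initial segments are members.

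**Lemma 1** (Edelman [6]; see also [13]). *The family $\mathcal F(L)$ is an antimatroid isomorphic to $L$ under inclusion, and $L$ has height $|M|$. Conversely, every antimatroid is a ULD lattice $L$ under inclusion, and its ground set can be identified with $M$ so that it equals $\mathcal F(L)$.*

The next lemma is the least action principle; see [5]. We include its short proof.

**Lemma 2.** *If the $X$-game has a solution, then it stops, and every maximal execution has the least solution $u_X$ as its shot vector. Conversely, the shot vector of a finite maximal execution is a solution.*

*Proof.* Let $u$ be a solution, and consider the first moment at which an execution would fire some $v$ for the $(u(v)+1)$-th time. Then $v$ holds at most
$$c_0(v)+\sum_wE(w,v)u(w)-\deg^+(v)u(v)<\deg^+(v)$$
chips, which is impossible. So every shot vector is at most $u$. At the end of a maximal execution no permitted vertex can fire, which says that its shot vector is a solution. ∎

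**Theorem 1** (Papadimitriou [17]). *If an integral system of linear inequalities, written with $b$ bits, has a solution in non-negative integers, then it has one with $b^{O(1)}$ bits.*

A *sunflower* with core $A$ is a family of sets, each properly containing $A$, any two of which intersect in $A$.

**Lemma 3** (Erdős and Rado [8]). *For $r\ge2$, a family of more than $j!\,(r-1)^j$ sets of size $j\ge1$ contains a sunflower with $r$ members.*

## 3 A necessary and sufficient condition for display by a small CFG

We first express the definition of display in terms of least solutions.

**Lemma 4.** *A game with visible set $M$ displays $L$ if and only if, for all $X\subseteq M$ and $m\in M$,*
$$u_X(m)\ge1\iff f_m(X)=1.$$

*Proof.* The traces contained in $X$ are those of the executions of the $X$-game. By Lemma 2 the largest of them is $\{m:u_X(m)\ge1\}$. The largest member of $\mathcal F(L)$ contained in $X$ is $\{m:f_m(X)=1\}$. A set $X$ belongs to either family exactly when it is the largest member of that family inside $X$. The equivalence follows. ∎

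Our construction lets one vertex $o$, the *hub*, run through all guesses of a nondeterministic circuit. The current guess is encoded in the number of times $o$ has fired. It is read by the following gadget.

Fix $\lambda\ge1$. A *wheel of order $N$* has one vertex, called a *petal*, for each residue $i$ modulo $N$. Each petal has $\lambda$ edges from $o$ and $\lambda N$ edges to $o$. Petal $i$ starts with $\lambda a_i$ chips, where $0\le a_i<N$ and $a_i\equiv-i-1\pmod N$. To *load* a petal is to give it $\lambda$ further chips. A petal is loaded at most once.

**Lemma 5.** *Suppose that $o$ has fired $t$ times and the petals have fired as often as possible. Then the wheel has returned to $o$ as many chips as it received from $o$, plus $\lambda N$ if petal $t \bmod N$ is loaded.*

*Proof.* An unloaded petal $i$ fires $\lfloor(t+a_i)/N\rfloor$ times, and $\sum_{a=0}^{N-1}\lfloor(t+a)/N\rfloor=t$. So an unloaded wheel returns the $\lambda Nt$ chips it received. Loading petal $i$ adds one firing exactly when $N$ divides $t+a_i+1$, that is, when $t\equiv i\pmod N$. ∎

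**Example 1.** In a wheel of order $3$ the petals fire
$$\lfloor t/3\rfloor+\lfloor(t+1)/3\rfloor+\lfloor(t+2)/3\rfloor=t$$
times in total. Loading petal $0$ replaces the last term by $\lfloor(t+3)/3\rfloor$. The hub then has a surplus exactly when $3$ divides $t$.

Let $\psi$ be a conjunction of clauses, each with at most three literals, in variables $z_1,\dots,z_k$. Let $I\subseteq\{1,\dots,k\}$ be a set of *inputs*. Let $p_1,\dots,p_k$ be the first $k$ primes, and put $\lambda=\lceil\log_2(p_1\cdots p_k)\rceil$. For $t\in\mathbb N$ set $z_i(t)=0$ if $p_i$ divides $t$, and $z_i(t)=1$ otherwise. By the Chinese remainder theorem, every assignment occurs for some $t<2^\lambda$.

The *machine* of $(\psi,I)$ consists of a hub $o$, an output vertex, and the following parts.

1. For each clause there is a wheel whose order is the product of the primes of its variables. The residue of $t$ modulo this order decides whether $z(t)$ violates the clause. The petals of the violating residues are loaded from the start.
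2. For each input $i\in I$ there is a wheel of order $p_i$. To *switch on* input $i$ is to load petal $0$ of this wheel.
3. There are initially empty vertices $d_1,\dots,d_\lambda$, and one edge from $o$ to $d_1$. Each $d_j$ has one edge to $o$ and one to $d_{j+1}$, where $d_{\lambda+1}$ is the output.

The hub starts with $\deg^+(o)-1$ chips. Since $p_k$ and $\lambda$ are polynomial in $k$, the machine has polynomially many vertices, edges and chips.

**Lemma 6.** *Treat the output as a sink, and switch on the inputs in $Z\subseteq I$. Then the machine stops. Its output receives no chip if and only if $\psi$ has a satisfying assignment with $z_i=1$ for all $i\in Z$.*

*Proof.* Every vertex has a path to the output, so the machine stops. Fix $u(o)=t$, and give the other vertices the least values satisfying their inequalities. Then $u(d_j)=\lfloor t/2^j\rfloor$. In the least solution, $u(o)$ is the least $t$ for which the inequality at $o$ also holds.

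Let $t<2^\lambda$. The vertices $d_j$ keep $t-\sum_j\lfloor t/2^j\rfloor$ chips. This is the binary digit sum of $t$, so it lies between $0$ and $\lambda$. By Lemma 5 the wheels give the hub a surplus that is either $0$ or at least $2\lambda$. The surplus is $0$ exactly when $z(t)$ satisfies $\psi$ and $z_i(t)=1$ for all $i\in Z$.

The inequality at $o$ says that the surplus is at most the number of chips kept by the $d_j$. It therefore holds exactly when the surplus is $0$. Hence $u(o)<2^\lambda$ if and only if an assignment as in the statement exists. Finally, the output receives $\lfloor u(o)/2^\lambda\rfloor$ chips. ∎

**Theorem 2.** *Let $L$ be a ULD lattice.*

1. *$L$ is displayed by a CFG with at most $(s(L)+1)^{O(1)}$ vertices, edges and chips.*
2. *If $L$ is displayed by a CFG whose multiplicities and initial configuration are written in binary with $b$ bits in total, then $s(L)\le b^{O(1)}$.*

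*The implied constants are absolute.*

*Proof.* 1. Fix $m\in M$ and $Z\subseteq M\setminus\{m\}$. Since $f_m$ is nondecreasing, $f_m(Z\cup\{m\})=0$ if and only if $f_m(X')=0$ for some $X'\supseteq Z\cup\{m\}$. The condition $f_m(X')=0$ has a nondeterministic circuit of size $O(s(L))$. Introduce a variable for each input, guessed bit and gate of this circuit, and express the gates and acceptance by clauses. We obtain a formula $\psi_m$ of size $O(s(L))$, with variables $z_e$ for $e\in M$ describing $X'$, such that

$$f_m(Z\cup\{m\})=0\iff \psi_m\text{ has a satisfying assignment with }z_e=1\text{ for all }e\in Z.$$

Let $H_m$ be the machine of $\psi_m$ with input set $M\setminus\{m\}$. Its output is the visible vertex $m$, and its other vertices are hidden. Each visible $e\ne m$ has $\lambda$ edges to petal $0$ of its input wheel in $H_m$, where $\lambda$ is the parameter of that machine. Thus one firing of $e$ switches on this input.

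Let $R_m$ be the number of chips in $H_m$ when all its inputs are switched on. Give $m$ also $R_m$ edges to a common sink, and $\deg^+(m)-1$ initial chips. The resulting game has polynomial size.

Let $X\subseteq M$, and let $F$ be the largest member of $\mathcal F(L)$ inside $X$. By Lemma 4, we must show that $F$ is the set of visible vertices fired in the $X$-game.

Define $u$ to be $1$ on $F$ and $0$ on $M\setminus F$. On the hidden part of $H_m$, let $u$ be the least solution with the inputs $F\setminus\{m\}$ switched on. If $m\in X\setminus F$, then $f_m(F\cup\{m\})=0$ by the maximality of $F$. So $m$ receives no chip by Lemma 6, and $T_m(X,u)=0$. If $m\in F$, then $m$ receives at most $R_m\le\deg^+(m)$ chips, so $T_m(X,u)\le1$. Hence $u$ is a solution. By Lemma 2 the $X$-game stops, no visible vertex fires twice, and the set $Z$ of fired visible vertices lies in $F$.

Conversely, list $F$ as $m_1,\dots,m_j$ with all initial segments in $\mathcal F(L)$. Suppose that $m_1,\dots,m_{i-1}\in Z$. Then $f_{m_i}(Z\cup\{m_i\})=1$. The restriction of $u_X$ to $H_{m_i}$ is a solution of that machine with the inputs $Z\setminus\{m_i\}$ switched on. By Lemma 6, $m_i$ receives a chip, so it fires. By induction $Z=F$.

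2. The solutions of the unrestricted game are those of a linear system with $b^{O(1)}$ bits. By Theorem 1, $u_M$ has $b^{O(1)}$ bits, and so does every $u_X\le u_M$. By Lemmas 2 and 4, $\bigwedge Y\le m$ if and only if some $u$ satisfies $u\ge T(M\setminus Y,u)$ and $u(m)=0$. A nondeterministic circuit guesses $u$ and checks these conditions. ∎

Subdividing each edge by an empty hidden vertex gives part 1 on a graph without parallel edges.

**Corollary 1.** *Let $M$ be a finite set of rational points in $\mathbb R^d$. The lattice of the sets that can be removed from $M$ by repeatedly deleting a vertex of the convex hull is displayed by a CFG of size polynomial in the bit length of $M$.*

*Proof.* These sets form an antimatroid [13], in which $\bigwedge Y\le m$ means that $m$ lies in the convex hull of $Y$. This is decided in polynomial time by linear programming. ∎

## 4 A lower bound for monotone systems with feedback

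Fix an integer $q\ge2$, and put $n=q^5$ and $\kappa=4q^2$. In this section $x$ denotes a simple graph on $[n]=\{1,\dots,n\}$, identified with its edge set. For $A\subseteq[n]$, the graph $K_A$ consists of all pairs inside $A$.

A *monotone system* consists of a finite set $V$ of variables and a map $(x,u)\mapsto T(x,u)\in\mathbb N^V$, defined for $u\in\mathbb N^V$, with the following properties.

1. Each $T_v$ is computed by a gate of a common acyclic circuit. The inputs of the circuit are the edge indicators of $x$ and the numbers $u(v)$. Each gate applies an arbitrary nondecreasing function $\mathbb N^2\to\mathbb N$ to two earlier nodes.
2. The set $V$ is divided into ordered blocks $V_1,V_2,\dots$. For $v\in V_i$, the subcircuit computing $T_v$ reads no variable of a later block.
3. There are positive integer weights $\pi(v)$ such that
$$T_v(x,u+\pi_i)\le T_v(x,u)+\pi(v)\qquad\text{for } v\in V_i, \tag{2}$$
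where $\pi_i$ equals $\pi$ on $V_i$ and $0$ elsewhere.
4. The inequality $u\ge T(K_{[n]},u)$ has a solution.

For every $x$, the solutions of $u\ge T(x,u)$ form a nonempty set closed under minima. So there is a least solution $u_x$, and it is nondecreasing in $x$. Let $S$ be the number of nodes of the circuit, inputs included, and let $P=\sum_v\pi(v)$.

**Theorem 3.** *The following holds for all sufficiently large $q$. Suppose that a variable $z$ of a monotone system satisfies $u_x(z)\ge1$ whenever $x=K_C$ with $|C|=\kappa+1$, and $u_x(z)=0$ whenever $x$ is $\kappa$-colourable. Then $\max(S,P)>16^q$.*

We assume for a contradiction that $S,P\le16^q$. The plan is to approximate the least solution by data indexed by small cliques. The approximation is large enough on some large clique and small enough on most colourable graphs, and these two facts are incompatible.

Let $\mathcal A$ be the family of subsets of $[n]$ of size at most $2q$, so that $|\mathcal A|\le n^{2q}$. Put
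$$r=\lceil4q\log_2n\rceil+8q+2.$$
A *table* is a function $\alpha:\mathcal A\to\mathbb N$. For $C\subseteq[n]$ write
$$\alpha[C]=\max\{\alpha(A):A\in\mathcal A,\ A\subseteq C\}.$$
The *closure* $\alpha^*$ is defined by downward induction on $|A|$:

$$\alpha^*(A)=\max\Big(\alpha(A),\ \max_{A_1,\dots,A_r}\ \min_i\alpha^*(A_i)\Big). \tag{3}$$

The inner maximum runs over the sunflowers in $\mathcal A$ with $r$ members and core $A$, and is omitted if there is none. If $\alpha^*(A)>\alpha(A)$, we fix one maximizing sunflower and say that it is *used* at $A$.

Given tables $(\alpha_v)_{v\in V}$, a *round* assigns a table to every node of the circuit:

- the input $u(v)$ gets $\alpha_v$;
- the input for an edge $e$ gets the table equal to $1$ if $e\subseteq A$, and to $0$ otherwise;
- a gate with function $\varphi$, whose arguments have tables $\beta$ and $\gamma$, gets the closure of $A\mapsto\varphi(\beta[A],\gamma[A])$.

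Let $\Phi_v(\alpha)$ be the table of the gate computing $T_v$. A round uses at most $S|\mathcal A|$ sunflowers.

Start with all $\alpha_v$ equal to zero. In stage $i=1,2,\dots$, repeatedly replace $\alpha_v$ by $\Phi_v(\alpha)$, simultaneously for all $v\in V_i$, until nothing changes. The map $\Phi$ is nondecreasing, so the entries never decrease. A closure does not raise the largest entry of a table, so by induction all entries of $\alpha_v$ stay at most $u_{K_{[n]}}(v)$. Hence the process stops, with tables $\alpha^\infty_v$. By property 2, $\alpha_v^\infty=\Phi_v(\alpha^\infty)$ for every $v$.

**Lemma 7.** *If $q$ is large, then $\alpha_z^\infty(A)\ge1$ for some $A\in\mathcal A$.*

*Proof.* Call $A$ a *record* of a table $\beta$ if $\beta(A)>\beta(B)$ for every proper subset $B$ of $A$. The maximum defining $\beta[C]$ is always attained at a record.

By (3), the records of a closure contain no sunflower with $r$ members, since the value at the core would be at least the value at one member. By Lemma 3, a closure has at most $(2qr)^j$ records of size $j\le 2q$.

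Consider the round performed on $\alpha^\infty$. Its tables are closures, except for the edge tables, whose records have size at most $2$. A uniformly random set $C$ of size $\kappa+1$ contains a given set of size $j$ with probability at most $((\kappa+1)/n)^j$. Moreover,
$$\frac{2qr(\kappa+1)}{n}=O\Big(\frac{\log q}{q}\Big),$$
which is at most $1/32$ for large $q$. So the expected number of records of size greater than $q$ inside $C$, over all tables of this round, is at most $S\sum_{j>q}32^{-j}<1$. Fix a set $C$ containing no such record.

Consider a gate with function $\varphi$ and argument tables $\beta,\gamma$. The values $\beta[C]$ and $\gamma[C]$ are attained at sets of size at most $q$, whose union belongs to $\mathcal A$. Hence the table $\eta$ of the gate satisfies $\eta[C]\ge\varphi(\beta[C],\gamma[C])$.

Put $u(v)=\alpha_v^\infty[C]$. Induction over the gates now gives $u\ge T(K_C,u)$. Therefore $\alpha^\infty_z[C]\ge u_{K_C}(z)\ge1$. ∎

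For a colouring $y:[n]\to[\kappa]$, let $x_y$ be the graph of all pairs with different colours, and put $x_{y,A}=x_y\cup K_A$. A sunflower with core $A$ *fails* for $y$ if none of its members is a clique of $x_{y,A}$.

Let $y$ be uniformly random, and condition on the colours of $A$. A member $A_i$ is a clique of $x_{y,A}$ unless some pair in $A_i$, not contained in $A$, is monochromatic. This has probability at most $\binom{2q}{2}/\kappa<1/2$. These events are independent, because the sets $A_i\setminus A$ are disjoint. So a sunflower with $r$ members fails with probability at most $2^{-r}$.

A round is *sound* for $y$ if none of the sunflowers it uses fails.

**Lemma 8.** *Let $w_A\in\mathbb N^V$, for $A\in\mathcal A$, be vectors such that $x_{y,B}\subseteq x_{y,A}$ implies $w_B\le w_A$. Suppose that $\alpha_v(A)\le w_A(v)$ for all $v$ and $A$, and that the round performed on $\alpha$ is sound for $y$. Then $\Phi_v(\alpha)(A)\le T_v(x_{y,A},w_A)$ for all $v$ and $A$.*

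*Proof.* For a node of the circuit, let $\theta(A)$ be its true value on the input $(x_{y,A},w_A)$. Then $x_{y,B}\subseteq x_{y,A}$ implies $\theta(B)\le\theta(A)$. We show by induction over the nodes that the table of each node is at most its function $\theta$. This is clear at the inputs.

If $\beta\le\theta$, then $\beta[A]\le\theta(A)$, since $B\subseteq A$ implies $x_{y,B}\subseteq x_{y,A}$. So the claim holds at a gate before the closure is taken.

For the closure, use downward induction on $|A|$. If a sunflower is used at $A$, then one of its members $A_i$ is a clique of $x_{y,A}$, so $x_{y,A_i}\subseteq x_{y,A}$. The entry at $A$ is at most the entry at $A_i$, which is at most $\theta(A_i)\le\theta(A)$. ∎

The number of rounds has no bound in terms of $S$ and $P$, so we cannot ask all of them to be sound. Instead, consider each $v\in V$, each $A\in\mathcal A$ and each positive integer $j$ with
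$$\alpha_v^\infty(A)-\pi(v)<j\le\alpha_v^\infty(A).$$
*Mark* the round in which the entry $\alpha_v(A)$ first becomes at least $j$. At most $P|\mathcal A|$ rounds are marked, and they do not depend on $y$.

**Lemma 9.** *If every marked round is sound for $y$, then $\alpha_v^\infty(A)\le u_{x_{y,A}}(v)$ for all $v$ and $A$.*

*Proof.* Write $u_A$ for $u_{x_{y,A}}$. Suppose that the statement is false, and let $V_i$ be the first block on which it fails. Let $\delta\ge0$ be the least integer such that

$$\alpha_v^\infty(A)\le u_A(v)+(\delta+1)\pi(v)\qquad\text{for all }v\in V_i,\ A\in\mathcal A. \tag{4}$$

Put $w_A=u_A+\delta\pi_i$, and consider the inequalities $\alpha_v(A)\le w_A(v)$ for all $v\in V$ and $A\in\mathcal A$. They hold at the start of stage $i$, because the earlier blocks satisfy the statement and all other tables are zero. By the choice of $i$ and $\delta$, one of them is false at the end of that stage.

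Take the first round that violates one of them, say at $v\in V_i$ and $A$. In this round $\alpha_v(A)$ first becomes at least $j=w_A(v)+1$. By (4), $j>\alpha_v^\infty(A)-\pi(v)$. So the round is marked, and hence sound. By Lemma 8 and $\delta$ applications of (2), the new entry is at most

$$T_v(x_{y,A},\,u_A+\delta\pi_i)\le T_v(x_{y,A},u_A)+\delta\pi(v)\le w_A(v).$$

This is a contradiction. ∎

*Proof of Theorem 3.* Take $A$ as in Lemma 7, and let $y$ be a uniformly random colouring. The probability that some marked round is not sound is at most
$$PS|\mathcal A|^2\,2^{-r}\le 2^{8q}\,n^{4q}\,2^{-r}\le\tfrac14.$$
The probability that two elements of $A$ have the same colour is less than $1/2$. So there is a colouring $y$ for which neither event occurs. Then $x_{y,A}=x_y$ is $\kappa$-colourable, and Lemma 9 gives
$$1\le\alpha_z^\infty(A)\le u_{x_y}(z)=0,$$
a contradiction. ∎

**Remark.** Condition (2) holds with one block and $\pi=1$ for every system built from minima, maxima, rounded weighted averages and additions of constants, cut off below at $0$ and above at any finite height. The usual fixed-point equations of energy games are of this form. Theorem 3 applies to such systems regardless of the size of their constants.

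## 5 CFGs on undirected, Eulerian and acyclic graphs

When size is ignored, these restrictions on the support graph have little effect, as the next two observations show.

**Proposition 1.** *Every ULD lattice is displayed by a simple ASM.*

*Proof.* The visible vertices are the elements of $M$. For each pair $(F,m)$ with $m\notin F$ and $F,F\cup\{m\}\in\mathcal F(L)$, add a hidden vertex $h_{F,m}$. Join it by two edges to each element of $F$ and by one edge to $m$. Join every vertex to the sink by one edge. Each $h_{F,m}$ starts with $2$ chips, and each $m$ starts with one chip fewer than its degree.

Until some vertex fires twice, every vertex receives fewer chips than its degree. It starts with at most its degree, so no vertex ever fires twice.

The vertex $h_{F,m}$ needs $2|F|$ more chips and gets at most one from $m$. So it can fire exactly when all of $F$ has fired. Consequently $m$ can fire exactly when some $h_{F,m}$ has fired. Since $\mathcal F(L)$ is closed under unions, every trace belongs to it. Since its members can be listed with all initial segments in $\mathcal F(L)$, every member is a trace. ∎

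**Proposition 2.** *Every simple CFG has the same executions as a CFG on an Eulerian graph with at most one more vertex. In particular, $\mathrm{L(ECFG)}=\mathrm{L(CFG)}$.*

*Proof.* Delete the outgoing edges of the vertices that never fire, and merge these vertices into one sink, creating it if necessary. At each other vertex add equally many chips and edges to the sink, until its out-degree exceeds its in-degree. This does not change the condition for a first firing, and it makes a second firing no easier. Edges out of the sink now balance all degrees. The last statement follows because every game is equivalent to a simple one [16]. ∎

We now measure how far a graph is from being Eulerian. Call a vector $\pi$ of positive integers a *script* of $G$ if every vertex $v$ satisfies

$$\sum_{w\text{ in the strong component of }v}E(w,v)\,\pi(w)\le\deg^+(v)\,\pi(v). \tag{5}$$

Such vectors occur in Speer's burning test [21]. The period vectors of the strong components [3] provide one. Let $\sigma(G)$ be the least value of $\sum_v\pi(v)$ over all scripts.

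The all-ones vector is a script of an acyclic graph. It is also a script of an undirected or Eulerian graph after the outgoing edges of the sink are deleted. In all these cases $\sigma(G)=|V(G)|$, whatever the multiplicities.

Keep $n=q^5$ and $\kappa=4q^2$, with $q$ large. Let $L_q$ be the lattice, ordered by inclusion, of the following subsets of $K_{[n]}\cup\{z\}$:

- all graphs $x\subseteq K_{[n]}$;
- the sets $x\cup\{z\}$ such that $x$ is not $\kappa$-colourable.

This family is an antimatroid. By Lemma 1, $L_q$ is a ULD lattice of height $\binom n2+1\le q^{10}$.

**Theorem 4.** *The lattice $L_q$ is displayed by a CFG with $q^{O(1)}$ vertices, edges and chips. For large $q$, every CFG that displays $L_q$ has a support graph $G$ with $\sigma(G)\ge2^{q+1}$.*

*Proof.* For an edge $e$ we have $f_e(X)=0$ exactly when $e\notin X$. We have $f_z(X)=0$ exactly when $z\notin X$ or the edges in $X$ form a $\kappa$-colourable graph. A colouring can be guessed and checked, so $s(L_q)=q^{O(1)}$. Theorem 2 gives the first statement.

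Now let a game on $G$ display $L_q$. Put $V=V(G)$, and let $T(x,u)$ be the map (1) for $X=x\cup\{z\}$. Each $T_v$ is computed by at most $|V|+1$ nondecreasing gates. They form the partial sums of $\sum_wE(w,v)u(w)$ over the in-neighbours of $v$, and then take the floor in (1). If $v$ is an edge of $K_{[n]}$, the last gate also multiplies by the indicator of $v\in x$. Hence $S\le4|V|^2$.

Take as blocks the strong components of $G$ in topological order, and let $\pi$ be a script of least sum. Then (5) implies (2). The game stops, so property 4 holds. Thus $T$ is a monotone system with $P=\sigma(G)\ge|V|$.

By Lemma 4, $u_x(z)\ge1$ exactly when $x$ is not $\kappa$-colourable. Theorem 3 gives $4\sigma(G)^2>16^q$, and so $\sigma(G)>4^q/2\ge2^{q+1}$. ∎

**Corollary 2.** *For infinitely many $h$ there is a ULD lattice of height $h$ with the following properties.*

1. *It is displayed by a CFG with $h^{O(1)}$ vertices, edges and chips.*
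2. *Every ASM, every CFG on an Eulerian or acyclic graph, and every simple CFG that displays it has at least $2^{h^{1/10}}$ vertices.*

*Proof.* Take $L_q$, for which $q\ge h^{1/10}$. In the first three models $\sigma(G)=|V(G)|$. Simple games reduce to Eulerian ones by Proposition 2. ∎

The gap does not depend on the hardness of colouring. É. Tardos [23] gave a nondecreasing graph function, computable in polynomial time, that lies between the clique number and the chromatic number. In the definition of $L_q$, replace "not $\kappa$-colourable" by the condition that this function exceeds $\kappa$. The same proof then gives Corollary 2 for lattices in which $\bigwedge Y\le m$ is decidable in time polynomial in the height.

## 6 Conclusion and perspectives

We have compared the chip firing models by the size they need to display a ULD lattice. On directed graphs this size is determined, up to a polynomial, by the nondeterministic complexity of the relation $\bigwedge Y\le m$. On undirected, Eulerian and acyclic graphs it can be exponentially larger. Theorem 4 locates the difference: a small game can display $L_q$ only if its strong components have scripts of exponential total length.

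For undirected graphs we have a lower bound but no criterion matching Theorem 2. In particular, we do not know whether an ASM with multiplicities written in binary can be superpolynomially smaller than every simple game displaying the same lattice. The exponent $1/10$ in Corollary 2 has not been optimized, and its best value is unknown.

The game of Theorem 2 joins every visible vertex to the machines of all the others. It would be interesting to determine which lattices can be displayed on planar graphs, or in another minor-closed class, when any number of hidden vertices is allowed.
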